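\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hmargin=30mm, vmargin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\inv}{^{-1}}
\newcommand{\bd}{\partial}
\newcommand{\HB}{\mathcal{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[A growth gap for boundary-transitive groups]{Trees, end stabilisers and a growth gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
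Let $G$ be a closed group of automorphisms of a thick locally finite tree, doubly transitive on the set of ends. We prove that the logarithm of the order of the group induced by a vertex stabiliser on the ball of radius $n$ grows either linearly or exponentially. Linear growth is equivalent to each of the following: the contraction groups are closed; the boundary is a Moufang set with closed root groups; an end stabiliser has a non-trivial abelian normal subgroup. If $G$ has finitely many orbits on triples of ends, we deduce that either $G$ is essentially a rank one algebraic group, or all its orbits on $k$-tuples of ends are open, for every $k$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $T$ be a locally finite tree in which every vertex has at least three neighbours. We call a subgroup $G\leq \Aut(T)$ \textbf{boundary-transitive} if it is closed, non-compact and transitive on the set of ends $\bd T$. It is then doubly transitive on $\bd T$ \cite{BM}. This class contains the rank one simple algebraic groups over non-Archimedean local fields, alongside much larger groups such as $\Aut(T)$ for a regular tree $T$. Caprace and De~Medts \cite{CDM} asked how the two kinds of examples can be told apart. They proved that $G$ lies between $\PSL_2(k)$ and $\PGL_2(k)$ when an end stabiliser is metabelian, and that closed contraction groups make $\bd T$ into a Moufang set. These criteria start from strong hypotheses and give no information on the groups that fail them. Here we prove a dichotomy valid for every boundary-transitive group. The Moufang groups are exactly the small ones, and an exponential gap separates them from all the others.

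\subsection{The growth gap}

Recall that the \textbf{contraction group} of $\alpha\in G$ is
\[
U_\alpha=\{g\in G \mid \lim_{n\to\infty}\alpha^n g\alpha^{-n}=1\}.
\]
As in \cite{CDM}, the group $G$ is \textbf{boundary-Moufang} if the stabiliser $G_\xi$ of an end has a closed normal subgroup, called a root group, which is sharply transitive on $\bd T\setminus\{\xi\}$.

Write $K(v,n)$ for the pointwise stabiliser in $G$ of the ball $B(v,n)$. We measure the size of $G$ by its \textbf{growth function}
\[
f_G(n)=\log\,[G_v:K(v,n)].
\]
This function is always at least linear and at most exponential. The choice of the vertex $v$ is immaterial in what follows.

\begin{thmintro}\label{thm:gap}
Let $G\leq\Aut(T)$ be boundary-transitive. Then exactly one of the following holds.
\begin{enumerate}[\rm (i)]
\item There is a constant $C$ with $f_G(n)\leq Cn$ for all $n\geq 1$. All contraction groups of $G$ are closed, $G$ is boundary-Moufang, and some finite set of ends has trivial pointwise stabiliser.
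\item There are $c>0$ and $\lambda>1$ with $f_G(n)\geq c\lambda^n$ for all $n\geq1$. No hyperbolic element has a closed contraction group, and the end stabilisers have no non-trivial soluble normal subgroup.
\end{enumerate}
\end{thmintro}

Thus any subexponential bound on $f_G$ forces a linear bound and produces root groups. If the contraction groups are torsion-free, one can go on to apply \cite[Theorem~B]{CDM}: either $f_G$ is exponential, or $G$ is virtually a rank one algebraic group over a $p$-adic field.

\subsection{Normal subgroups of end stabilisers}

The two sides of the gap are distinguished by the abstract group $G_\xi$.

\begin{thmintro}\label{thm:normal}
Let $G\leq\Aut(T)$ be boundary-transitive and let $\xi\in\bd T$. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item $G_\xi$ has a non-trivial abelian normal subgroup.
\item $G_\xi$ has a non-trivial closed normal subgroup acting freely on $\bd T\setminus\{\xi\}$.
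\item The contraction group of some, equivalently every, hyperbolic element is closed.
\item $G$ is boundary-Moufang.
\item $f_G(n)=O(n)$.
\end{enumerate}
\end{thmintro}

No transitivity is required of the normal subgroups in (a) and (b). Condition (a) holds, for instance, whenever $G_\xi$ is virtually soluble. The theorem is a counterpart for trees of O'Nan's results on abelian normal subgroups of point stabilisers in finite doubly transitive groups \cite{ONan1,ONan2}.

It is essential that $G_\xi$ lies in a doubly transitive group. Consider the group generated by multiplication by $t$ and all $\FF_p$-affine isometries of $\FF_p(\!(t)\!)$. It acts on the regular tree of valency $p+1$, fixing one end and permuting the others transitively. The translations form a sharply transitive abelian normal subgroup, yet the growth is quadratic and the contraction group of $t$ is not closed. So Theorems~\ref{thm:gap} and~\ref{thm:normal} also restrict the scale groups which can occur as end stabilisers, a problem raised by Willis \cite[\S5]{WillisScale}.

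\subsection{Multiple transitivity}

No group of automorphisms of $T$ is $4$-transitive on $\bd T$. The natural substitute for $k$-transitivity is that all orbits on $k$-tuples of distinct ends be open. In the next statement, the \textbf{monolith} of $G$ is the intersection of its non-trivial closed normal subgroups.

\begin{thmintro}\label{thm:open}
Let $G\leq \Aut(T)$ be boundary-transitive, with finitely many orbits on triples of distinct ends. Then exactly one of the following holds.
\begin{enumerate}[\rm (i)]
\item The monolith of $G$ is the quotient by its centre of $\SL_2(D)$, where $D$ is a finite-dimensional central division algebra over a non-Archimedean local field, or of a quaternionic unitary group $\SU_2(D,h)$ of rank one over such a field.
\item For every $k$, all orbits of $G$ on $k$-tuples of distinct ends are open.
\end{enumerate}
Moreover, if a boundary-transitive group has only open orbits on $5$-tuples of distinct ends, then it has only open orbits on $k$-tuples for every $k$.
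\end{thmintro}

This applies to all closed triply transitive groups. It parallels the theorem of Giblin and Markovic \cite{GM} that a continuously $4$-transitive group of homeomorphisms of the circle is continuously $k$-transitive for every $k$. In case (ii), the pointwise stabiliser of a finite set of ends fixes no further end. By Ab\'ert's theorem \cite{Abert}, it therefore satisfies no group law.

\subsection{General locally compact groups}

Let $P_\alpha$ denote the parabolic subgroup of $\alpha$, consisting of those $g$ for which $(\alpha^ng\alpha^{-n})_{n\geq0}$ is bounded. The reduction to trees in \cite{CCMT} yields the following.

\begin{corintro}\label{cor:lc}
Let $G$ be a unimodular locally compact group whose only compact normal subgroup is trivial, and let $\alpha\in G$ be such that $\overline{\langle\alpha\rangle U_\alpha}$ is cocompact. If $P_\alpha$ has a non-trivial abelian normal subgroup, then $U_\alpha$ is closed.
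\end{corintro}

\subsection{Earlier work and scope}

The implication (c)$\Rightarrow$(d) in Theorem~\ref{thm:normal} is \cite[Theorem~C]{CDM}, where the converse is left as a question. Caprace and Gr\"uninger \cite{CG} proved that boundary-transitive groups with abelian contraction groups are algebraic, and we use this for Theorem~\ref{thm:open}(i). At the opposite extreme, Radu \cite{Radu} classified the groups whose local actions contain the alternating group, in valency at least $6$. Reid \cite{Reid} showed that a group which is not locally prosoluble contains non-trivial elements supported on half-trees. Our proofs assume nothing on the local actions and do not use the classification of finite simple groups.

Two ideas are borrowed from finite permutation groups. The study of the subgroups $Y_\zeta\cap G_{\zeta'}$ in Section~\ref{sec:abelian} follows O'Nan. The use of commutators to enlarge fixed sets in Section~\ref{sec:exp} goes back to Bochert, and appears for trees in \cite{Radu,Reid}.

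We do not identify the groups in Theorem~\ref{thm:gap}(i) beyond the cases covered by \cite{CDM} and \cite{CG}. Nor do we decide whether every group in Theorem~\ref{thm:gap}(ii) has non-trivial elements supported on half-trees, or finitely many orbits on triples.

\section{Boundary-transitive groups}

Except in the proof of Corollary~\ref{cor:lc}, $G\leq\Aut(T)$ denotes a boundary-transitive group from now on. Two vertices have the same \textbf{type} if their distance is even. Once a base vertex $v$ is chosen, $\zeta(j)$ denotes the vertex at distance $j$ from $v$ on the ray $[v,\zeta)$. The \textbf{shadow} of a vertex $w$ is the set of ends $\zeta$ with $w\in[v,\zeta)$.

\subsection{Homogeneity}

\begin{lem}\label{lem:hom}
The following assertions hold.
\begin{enumerate}[\rm (i)]
\item If $(p_i)_{i\in\ZZ}$ and $(p'_i)_{i\in\ZZ}$ are geodesic lines and $p_0,p'_0$ have the same type, then some $g\in G$ satisfies $gp_i=p_i'$ for all $i$.
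\item Every open subgroup of $G_\zeta$ has open orbits on $\bd T\setminus\{\zeta\}$.
\item For each $R$ there is $R'$ with the following property. If $p$ lies on the line $(\zeta,\omega)$ and the rays $[p,\zeta)$ and $[p,\zeta')$ have $R'$ edges in common, then some $s\in K(p,R)$ fixes $\omega$ and maps $\zeta$ to $\zeta'$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Lemma~3.1.1]{BM}, every vertex stabiliser is transitive on $\bd T$. Hence $G$ is transitive on the geodesic segments of given length whose origin has a given type, and (i) follows by compactness.

For (ii), let $\zeta'\neq\zeta$ and let $p$ be a vertex of $(\zeta,\zeta')$. By (i), the compact group $G_{p,\zeta}$ is transitive on the compact open set of ends $\zeta''$ with $p\in(\zeta,\zeta'')$. An open subgroup of $G_{p,\zeta}$ has finitely many orbits on this set. They are closed, hence open.

Assertion (iii) is (ii) applied to $K(p,R)\cap G_\omega$; the constant is uniform by (i).
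\end{proof}

We refer to (i) as \textbf{homogeneity}. It implies that the valencies are bounded by some integer $d$, that any two ends are swapped by an element of $G$, and that the elliptic elements of $G_\zeta$ are transitive on $\bd T\setminus\{\zeta\}$.

We fix once and for all a line $(x_i)_{i\in\ZZ}$, with $x_i\to\xi$ as $i\to-\infty$ and $x_i\to\eta$ as $i\to+\infty$. We also fix $\alpha\in G$ with $\alpha x_i=x_{i+2}$ for all $i$. Given a normal subgroup $Y$ of $G_\xi$, we write $Y_{g\xi}=gYg\inv$ for $g\in G$. We call $Y$ \textbf{semiregular} if it acts freely on $\bd T\setminus\{\xi\}$.

\subsection{Contraction groups}

For an end $\zeta$, let $U_\zeta$ be the group of those $g\in G$ such that, for each $R$, the element $g$ lies in $K(p,R)$ for all vertices $p$ far enough along a ray towards $\zeta$. It is a normal subgroup of $G_\zeta$ consisting of elliptic elements. A hyperbolic element with repelling end $\zeta$ has contraction group $U_\zeta$ and parabolic subgroup $G_\zeta$, see \cite[\S2]{CDM}. Non-hyperbolic elements have trivial contraction groups.

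We need the following results of Baumgartner and Willis \cite[Corollary~3.17, Lemma~3.31, Theorem~3.32]{BW}; see also \cite[\S\S3--4]{WillisNub}.

\begin{thm}\label{thm:BW}
Let $a$ be an automorphism of a second countable totally disconnected locally compact group.
\begin{enumerate}[\rm (i)]
\item $P_a=U_a\,(P_a\cap P_{a\inv})$.
\item The groups $U_a\cap P_{a\inv}$ and $U_{a\inv}\cap P_a$ have the same closure.
\item $U_a$ is closed if and only if $U_a\cap P_{a\inv}=1$.
\end{enumerate}
\end{thm}

We apply this to conjugation by $\alpha$, either on $G$ or on a closed normal subgroup $Z$ of $G_\xi$. In the second case the groups $U_a$, $P_a$ and $P_{a\inv}$ are $Z\cap U_\xi$, $Z$ and $Z\cap G_\eta$.

\subsection{Horoballs}

The \textbf{horoball} centred at $\zeta$ through a vertex $p$ is
\[
\HB(\zeta,p)=\bigcup_{q\in[p,\zeta)}B(q,d(p,q)).
\]
Let $N(\zeta,p)$ be its pointwise stabiliser in $G$, a compact group. The directed union $N_\zeta=\bigcup_p N(\zeta,p)$ is normal in $G_\zeta$ and contained in $U_\zeta$.

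We abbreviate $N_i=N(\xi,x_i)$. Then $N_{i+1}\leq N_i$ and $\alpha N_i\alpha\inv=N_{i+2}$, and each $N_i$ is normalised by the elliptic elements of $G_\xi$.

\begin{lem}\label{lem:N}
We have $N_\xi\neq1$. If $Z$ is a non-trivial closed semiregular normal subgroup of $G_\xi$, then $Z\cap N_\xi\neq1$.
\end{lem}

\begin{proof}
Let $Z$ be any non-discrete closed normal subgroup of $G_\xi$. There are elements $z_n\in Z$ and balls $B(v_n,r_n)$ with $r_n\to\infty$, such that $z_n$ fixes the ball pointwise and moves a neighbour of a vertex $p_n$ at distance $r_n$ from $v_n$. The group $G_\xi$ has at most two orbits on vertices. After conjugating and extracting, we may therefore assume that $p_n=p$ is constant, that $v_n$ tends to an end $\zeta$, and that $z_n$ converges. The limit is a non-trivial element of $Z\cap N(\zeta,p)$.

The group $G_\xi$ is uncountable, hence non-discrete. Taking $Z=G_\xi$ gives the first assertion.

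Now let $Z$ be semiregular and $1\neq z\in Z$. Then $z$ is elliptic, since it fixes only one end. The sequence $\alpha^nz\alpha^{-n}$ is bounded and its limit points fix $\eta$, so it converges to $1$. Thus $Z$ is non-discrete. The non-trivial element of $Z$ found above fixes $\zeta$, so $\zeta=\xi$.
\end{proof}

\subsection{Two lemmas on vertex stabilisers}

Let $\nu_v$ be the $G_v$-invariant probability measure on $\bd T$. For adjacent vertices $v,w$ one has $\nu_v\geq d\inv\nu_w$.

\begin{lem}\label{lem:index}
For every vertex $v$, end $\zeta$ and $m\geq0$, we have $[G_v:K(v,m)G_{v,\zeta}]\leq 2d^{2m+2}$.
\end{lem}

\begin{proof}
The index is the inverse of the $\nu_v$-measure of the orbit $O=K(v,m)\zeta$. By Lemma~\ref{lem:N} and homogeneity, there are $j\in\{m,m+1\}$ and $k\in K(v,m)$ such that $k$ fixes $p=\zeta(j)$ and moves $\zeta(j+1)$. As $K(v,m)$ is normal in $G_v$, the set $O$ is invariant under $G_{v,\zeta}$. It therefore contains $G_{v,\zeta}\,k\zeta$.

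The orbit of $k\zeta$ under $G_{p,\zeta}$ consists of all ends $\zeta'$ with $p\in(\zeta,\zeta')$, so its $\nu_p$-measure is at least $1/2$. The subgroup $G_{v,\zeta}$ has index at most $d^j$ in $G_{p,\zeta}$. Hence $\nu_p(O)\geq d^{-j}/2$ and $\nu_v(O)\geq d^{-2j}/2$.
\end{proof}

\begin{lem}\label{lem:block}
For each $I$ there is $a$ such that, for every vertex $v$ and end $\zeta$, every open subgroup $P\leq G_v$ of index at most $I$ containing $G_{v,\zeta}$ contains $K(v,a)$.
\end{lem}

\begin{proof}
By homogeneity we may fix $v$ and $\zeta$. Choose $j$ so that the shadow of $\zeta(j)$ has $\nu_v$-measure less than $1/I$, and let $\Omega$ be the complement of this shadow. The set $\Omega$ is compact and the $G_{v,\zeta}$-orbits in it are open. So there is $a\geq j$ such that each of these orbits is a union of shadows of vertices at distance $a$ from $v$.

Since $\nu_v(P\zeta)\geq1/I$, the orbit $P\zeta$ meets $\Omega$, and thus contains one of those shadows. Translating by $P$, we see that it contains the shadow of $\zeta(a)$. Hence $K(v,a)\zeta\subseteq P\zeta$, that is, $K(v,a)\subseteq PG_{v,\zeta}=P$.
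\end{proof}

\section{From abelian to semiregular normal subgroups}\label{sec:abelian}

\subsection{A criterion for semiregularity}

Let $Y\leq U_\xi$ be a normal subgroup of $G_\xi$, not necessarily closed. For distinct ends $\zeta,\zeta'$ set
\[
A(\zeta,\zeta')=\overline{Y_\zeta\cap G_{\zeta'}}.
\]
This group fixes the line $(\zeta,\zeta')$ pointwise, so it is compact. We have $gA(\zeta,\zeta')g\inv=A(g\zeta,g\zeta')$ for all $g\in G$.

\begin{lem}\label{lem:E}
If $A(\zeta,\zeta')$ fixes an end $\zeta''\neq\zeta$, then $A(\zeta,\zeta'')=A(\zeta,\zeta')$.
\end{lem}

\begin{proof}
Put $A=A(\zeta,\zeta')$ and choose an elliptic $u\in G_\zeta$ with $u\zeta'=\zeta''$. Then $A\leq A(\zeta,\zeta'')=uAu\inv$. The elements $g$ of the compact group $\overline{\langle u\rangle}$ with $gAg\inv\leq A$ form a closed subsemigroup, hence a subgroup. This subgroup contains $u\inv$, so it contains $u$.
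\end{proof}

The next result will be used twice: first with $Y$ abelian, and later with $Y=U_\xi$.

\begin{prop}\label{prop:reflection}
Suppose that some $y\in Y$ with $y\eta\neq\eta$ centralises $A(\xi,\eta)$, and that $A(\eta,\xi)$ fixes $y\eta$. Then $A(\xi,\eta)=1$.
\end{prop}

\begin{proof}
Write $A=A(\xi,\eta)$ and $A'=A(\eta,\xi)$. Both are normalised by $\alpha$. We may thus replace $y$ by $\alpha^{-j}y\alpha^j$, and so take $\zeta=y\eta$ as close to $\xi$ as we wish. Fix $n$ and put $K=K(x_0,n)$. For $\zeta$ close enough to $\xi$, Lemma~\ref{lem:hom}(iii) provides $s\in K\cap G_\eta$ with $s\xi=\zeta$.

\smallskip
We first show that $A=A'$. Let $w\in Y_\eta\cap G_\xi$. The element $w\inv ywy\inv$ lies in $Y$, because $w$ normalises $Y$. It fixes $\zeta$, because $w$ fixes $\eta$ and $\zeta$. So it belongs to $A(\xi,\zeta)=yAy\inv=A$. By continuity,
\begin{equation}\label{eq:conj}
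ywy\inv\in wA\qquad\text{for all } w\in A'.
\end{equation}
In particular the group $yA'y\inv=A(\zeta,\xi)$ fixes $\eta$. Lemma~\ref{lem:E} now gives
\begin{equation}\label{eq:ys}
yA'y\inv=A(\zeta,\eta)=sAs\inv.
\end{equation}
As $K$ is normal in $G_{x_0}$, we have $sAs\inv\subseteq AK$. Together with \eqref{eq:conj} and \eqref{eq:ys}, this yields $A'\subseteq AK$. Since $n$ is arbitrary, $A'\leq A$. Conjugating by an element which swaps $\xi$ and $\eta$ gives equality.

\smallskip
Now \eqref{eq:ys} reads $sAs\inv=A$, so $y$ centralises $sAs\inv$. Let $g\in Y\cap G_\eta$ and put $t=y\inv s$. Then $tgt\inv=sgs\inv$.

Let $x_{-m}$ be the vertex at which the lines $(\xi,\eta)$ and $(\xi,\zeta)$ separate; thus $m\to\infty$ as $\zeta\to\xi$. The elliptic element $y$ fixes $x_{-m}$, so $yx_0$ is the vertex at distance $2m$ from $x_0$ on $[x_0,\zeta)$. Hence $t\inv x_0=s\inv yx_0=x_{-2m}$.

Since $g\in U_\xi$, it fixes $B(x_{-2m},n)$ pointwise when $m$ is large. Then $sgs\inv=tgt\inv$ lies in $K$, and so does $g$. As $n$ is arbitrary, $g=1$.
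\end{proof}

\subsection{Fixed vectors}

An automorphism $a$ of a locally compact group $V$ is \textbf{contracting} if $a^n(u)\to1$ for all $u\in V$. Suppose that $V$ is abelian and totally disconnected, and has such an automorphism. By Gl\"ockner--Willis \cite[Theorem~B]{GW}, it is the topological direct product of a torsion group and of finitely many finite-dimensional $\QQ_p$-vector spaces, for distinct primes $p$. The torsion factor has finite exponent: this holds for a compact open subgroup, whose images under the powers of $a$ cover the factor.

For groups of exponent $p$ we shall find fixed vectors by the following count. A fixed vector theorem in the same spirit, for actions of locally compact contraction groups, is proved in \cite{GW2}.

\begin{lem}\label{lem:loewy}
Let $E$ be an elementary abelian $p$-group and $M$ a finite $\FF_p[E]$-module. If $(b_1-1)\cdots(b_k-1)u\neq0$ for some $u\in M$ and $b_1,\dots,b_k\in E$, then $\dim M\geq 2^{k/(p-1)}$.
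\end{lem}

\begin{proof}
We may assume $E$ finite, and identify $\FF_p[E]$ with $\FF_p[X_1,\dots,X_r]/(X_1^p,\dots,X_r^p)$ so that the $X_i$ generate the augmentation ideal. Order the monomials by degree, and lexicographically within each degree. Let $\mu$ be the largest monomial with $\mu u\neq0$. Its degree is at least $k$, so it involves at least $k/(p-1)$ variables and has at least $2^{k/(p-1)}$ divisors.

The vectors $\mu'u$, for $\mu'$ dividing $\mu$, are linearly independent. Indeed, let $\mu'$ be the smallest monomial occurring in a non-trivial relation. Multiplying the relation by $\mu/\mu'$ kills all other terms and gives $\mu u=0$.
\end{proof}

\subsection{Abelian normal subgroups}

\begin{prop}\label{prop:abelian}
If $G_\xi$ has a non-trivial abelian normal subgroup, then it has one which is closed, semiregular and contained in $U_\xi$.
\end{prop}

\begin{proof}
Let $Z$ be a non-trivial closed abelian normal subgroup of $G_\xi$. It fixes no end other than $\xi$, since by normality it would fix them all. In particular it contains no hyperbolic element. Set
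\[
V=Z/(Z\cap G_\eta)\neq0,\qquad Y=Z\cap U_\xi.
\]
The group $G_{\xi,\eta}$ acts continuously on $V$ by conjugation, and $V$ is equivariantly identified with the orbit $Z\eta$. By Theorem~\ref{thm:BW}(i) the map $Y\to V$ is onto. Hence $\alpha$ is a contracting automorphism of $V$.

Let $e$ be the exponent of the torsion factor of $V$. If $Z^e=1$, we replace $Z$ by $\{z\in Z\mid z^p=1\}$ for a suitable prime $p$. Otherwise we replace $Z$ by $\overline{Z^e}$, whose image in $V$ lies in the torsion-free factor. We may thus assume that $Z$ has exponent $p$, or that $V$ is torsion-free.

We claim that $A'=A(\eta,\xi)$ fixes a non-zero element of $V$.

\smallskip\noindent\emph{Case 1: $V$ is torsion-free.}
Let $V_p$ be one of the $p$-adic factors of $V$. The group $G_{\xi,\eta}$ acts linearly on it; let $\theta$ denote conjugation by $\alpha$ on $\End(V_p)$. Take $b\in Y_\eta\cap G_\xi$ and let $X\in\End(V_p)$ be induced by $b-1$. Then $\theta^{-n}X\to0$ as $n\to+\infty$. Moreover $(\theta^nX)_{n\geq0}$ is bounded, because $A'$ is compact and normalised by $\alpha$.

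The endomorphisms contracted by $\theta\inv$ form a finite-dimensional $\theta$-invariant space, on which $\theta^{-n}\to0$ in norm. Hence $X=\theta^{-n}(\theta^nX)$ is zero. So $A'$ acts trivially on $V$.

\smallskip\noindent\emph{Case 2: $Z$ has exponent $p$.}
Then $A'$ is an elementary abelian $p$-group. Let $V_i$ be the image of $Z\cap G_{x_i}$ in $V$. These are compact open $A'$-invariant subgroups with union $V$ and trivial intersection. They satisfy $[V_i:V_{i+1}]\leq d$ and $\alpha V_i=V_{i+2}$.

Suppose that $A'$ fixes no non-zero element. Since $V_0\setminus V_2$ is compact, there is $c>0$ such that each $u\in V_0\setminus V_2$ satisfies $(b-1)u\notin V_c$ for some $b\in A'$. Applying powers of $\alpha$, we see that for all $i$ and all $u\notin V_i$ there is $b\in A'$ with $(b-1)u\notin V_{i+c}$.

Start from some $u\in V_0\setminus V_2$ and repeat this $k$ times. Lemma~\ref{lem:loewy} shows that $V_0/V_{2+kc}$ has dimension at least $2^{k/(p-1)}$. But its order is at most $d^{2+kc}$, which is absurd for large $k$. This proves the claim.

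\smallskip
Choose $y\in Y$ representing a non-zero fixed element. Then $y\eta\neq\eta$ is fixed by $A'$, and $y$ centralises $A(\xi,\eta)\leq Z$. By Proposition~\ref{prop:reflection} we get $Y\cap G_\eta=1$. Thus $Y$ is semiregular, and it is closed by Theorem~\ref{thm:BW}(iii).
\end{proof}

\section{From semiregular normal subgroups to closed contraction groups}

Throughout this section we assume that $G_\xi$ has a non-trivial closed semiregular normal subgroup $Z$, which need not be abelian. We set $Y=Z\cap N_\xi$. This is a semiregular normal subgroup of $G_\xi$, and it is non-trivial by Lemma~\ref{lem:N}.

\subsection{Fixed vertices and fixed horoballs}

\begin{lem}\label{lem:horo}
There is a constant $c$ with the following property. If $y\in Y_\zeta$ fixes a vertex $p$, then $y\in N(\zeta,p')$, where $p'$ is the vertex at distance $c$ from $p$ on $[p,\zeta)$.
\end{lem}

\begin{proof}
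For $n\geq0$ let $W_n=Z\cap N_0\cap G_{x_{2n}}$. These compact groups decrease, and their intersection is trivial by semiregularity. We have $\alpha W_n\alpha\inv\leq W_{n+1}$. Hence the sizes of the orbits $W_nx_{2n+2}$ form a non-decreasing sequence. It is bounded by $d^2$, so it is constant for $n\geq n_0$, say.

For $n\geq n_0$ it follows that $W_{n+1}=(\alpha W_n\alpha\inv)W_{n+2}$. By iteration $W_{n+1}=(\alpha W_n\alpha\inv)W_m$ for all $m>n$, and therefore $W_{n+1}=\alpha W_n\alpha\inv$. Consequently
\[
W_{n_0+k}=\alpha^kW_{n_0}\alpha^{-k}\leq N_{2k}\qquad (k\geq0).
\]

Let $y\in Y$ fix $x_{2n_0}$, and choose $k\geq0$ with $y\in N_{-2k}$. Then $\alpha^ky\alpha^{-k}\in W_{n_0+k}\leq N_{2k}$, so $y\in N_0$. By homogeneity the lemma holds with $c=2n_0+1$.
\end{proof}

\subsection{Linear growth}

\begin{prop}\label{prop:linear}
We have $f_G(n)=O(n)$. Moreover, some finite set of ends has trivial pointwise stabiliser in $G$.
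\end{prop}

\begin{proof}
Fix a vertex $v$. For $g\in G$, let $t_g(m)$ be the number of distinct restrictions to $B(v,m)$ of the conjugates $hgh\inv$ with $h\in G_v$. Call $g$ \textbf{tame} if $\log t_g(m)=O(m)$. Products of tame elements are tame, since
\[
t_{gg'}(m)\leq t_g\big(m+d(v,g'v)\big)\,t_{g'}(m).
\]

We claim that, for every end $\zeta$, each $y\in Y_\zeta$ is tame. Put $e=d(v,yv)$. Conjugating by an element of $K(v,m+e)$ does not change the restriction to $B(v,m)$ of a $G_v$-conjugate of $y$. By Lemma~\ref{lem:index}, it therefore suffices to count the restrictions of the elements $hyh\inv$ with $h\in G_{v,\zeta}$.

These elements lie in $Y_\zeta$. Choose a vertex $p$ with $d(v,p)=m+c$ and $v\in[p,\zeta)$. By Lemma~\ref{lem:horo}, two elements of $Y_\zeta$ which agree on $p$ agree on $B(v,m)$. The images of $p$ under our conjugates lie in $B(v,m+c+e)$, so their number is at most exponential in $m$. This proves the claim.

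Let $S$ be the group generated by all the $Y_\zeta$. It is a non-trivial normal subgroup of $G$ consisting of tame elements. Its closure contains the monolith, which is itself boundary-transitive (\cite{BM}, see \cite[Theorem~2.2]{CDM}). Hence $S$ is transitive on the vertices of each type. Choose a finite set $\Sigma\subset S$ such that $\Sigma v$ is the sphere of radius $2$ about $v$. Every vertex at distance $2n$ from $v$ is then of the form $\sigma_1\cdots\sigma_nv$ with $\sigma_i\in\Sigma$.

Suppose that $h\in G_v$ and that $h\sigma h\inv$ agrees with $\sigma$ on $B(v,2n)$ for all $\sigma\in\Sigma$. Then $h$ fixes $\sigma_nv$, then $\sigma_{n-1}\sigma_nv$, and so on. Hence $h\in K(v,2n)$. It follows that
\[
[G_v:K(v,2n)]\leq\prod_{\sigma\in\Sigma}t_\sigma(2n),
\]
which is the first assertion.

The same argument shows that $\Sigma$ has trivial centraliser in $G_v$. Write the elements of $\Sigma$ as products of finitely many elements $y\in Y_\zeta$, and for each factor pick an end $\zeta'\neq\zeta$. By semiregularity, any element fixing $\zeta$, $\zeta'$ and $y\zeta'$ commutes with $y$. All these ends, together with three ends whose median is $v$, form a finite set with trivial pointwise stabiliser.
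\end{proof}

\subsection{Closedness of the contraction group}

\begin{prop}\label{prop:closed}
The group $U_\xi$ is closed.
\end{prop}

\begin{proof}
We first show that $U_\xi\cap G_\eta$ centralises $Y$. Let $g\in U_\xi\cap G_\eta$ and $y\in Y$. Conjugating both by a power of $\alpha$, we may assume that $y\in N_0$. Fix $r\geq1$. It suffices to prove that $gyg\inv$ and $y$ agree on $B(x_0,r)$.

Put $r'=r+c$, with $c$ as in Lemma~\ref{lem:horo}. By Proposition~\ref{prop:linear}, there is a constant $I$ such that
\[
[K(x_0,n):K(x_0,n+r')]\leq I
\]
for infinitely many even $n$. Take such an $n$, very large. Put $v=x_{-n}$, which has the same type as $x_0$, and let $\zeta$ be an end whose ray from $v$ leaves the line $(\xi,\eta)$ immediately.

By Lemma~\ref{lem:hom}(iii) there is $s\in K(x_0,r)$ with $s\xi=\zeta$. The element $y'=sys\inv\in Y_\zeta$ agrees with $y$ on $B(x_0,r)$. It fixes the horoball $\HB(\zeta,x_0)$, which contains $B(v,n)$.

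Let $W$ be the image of $Y_\zeta\cap K(v,n)$ in the group $K(v,n)/K(v,n+r')$, of order at most $I$. The normaliser of $W$ in $G_v$ is open, contains $G_{v,\zeta}$, and has index at most $2^I$. By Lemma~\ref{lem:block} it contains $K(v,a)$, where $a$ does not depend on $n$. Since $g\in U_\xi$ and $n$ is large, we have
\[
g\in K(v,a)\cap K(x_{-2n},r').
\]
In particular $g$ normalises $W$. So there is $y''\in Y_\zeta$ which agrees with $gy'g\inv$ on $B(v,n+r')$.

Consider the vertex $p=x_{-2n-r'}$ of that ball. As $y'$ fixes $x_{-2n}$, both $p$ and $y'p$ lie in $B(x_{-2n},r')$, and so are fixed by $g$. Hence $y''p=gy'g\inv p=y'p$. By Lemma~\ref{lem:horo}, the elements $y'$ and $y''$ agree on the horoball $\HB(\zeta,x_{-2n-r})$. This horoball contains $B(v,n+r)$, and hence $B(x_0,r)$.

Thus $gy'g\inv$ and $y'$ agree on $B(x_0,r)$. This ball is preserved by $g$, and $y'$ agrees with $y$ on it. So $gyg\inv$ and $y$ agree on $B(x_0,r)$, as required.

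\smallskip
We now apply Proposition~\ref{prop:reflection} to the normal subgroup $U_\xi$. By Theorem~\ref{thm:BW}(ii), the two groups $\overline{U_\xi\cap G_\eta}$ and $\overline{U_\eta\cap G_\xi}$ coincide. Any non-trivial $y\in Y$ centralises this group, which consequently fixes $y\eta\neq\eta$. We conclude that $U_\xi\cap G_\eta=1$, and $U_\xi$ is closed by Theorem~\ref{thm:BW}(iii).
\end{proof}

\section{Exponential growth}\label{sec:exp}

\subsection{Commutators which almost fix several ends}

We write $[a_1,\dots,a_k]$ for the left-normed commutator, to be read as $a_1$ when $k=1$. The next lemma reproduces such a commutator near a vertex $p$, while keeping $k$ prescribed rays fixed far beyond the depth of $p$. Its constants do not depend on $k$.

\begin{lem}\label{lem:transplant}
Let $R\geq0$ and let $R'$ be given by Lemma~\ref{lem:hom}(iii). Let $v,p$ be vertices at distance $m$, and let $\delta_1,\dots,\delta_k$ be ends. Assume that each ray $[v,\delta_i)$ has at most $L$ edges in common with $[v,p]$, and that $m\geq3L+R'$.

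Then for all $a_1,\dots,a_k\in N(\delta_1,p)$ there is $g\in G_v$ which agrees with $[a_1,\dots,a_k]$ on $B(p,R)$ and fixes $\delta_i(3m-6L)$ for every $i$.
\end{lem}

\begin{proof}
The rays $[p,\delta_i)$ have at least $R'$ edges in common. So there are $s_i\in K(p,R)$ with $s_i\delta_1=\delta_i$. The element $a_i'=s_ia_is_i\inv$ lies in $N(\delta_i,p)$ and agrees with $a_i$ on $B(p,R)$. Hence $g=[a_1',\dots,a_k']$ agrees with $[a_1,\dots,a_k]$ on that ball.

Put $j=m-2L\geq L$. Each horoball $\HB(\delta_i,p)$ contains $B(v,j)$. It also contains $B(\delta_i(j),2j)$, because $\delta_i(j)$ lies on $[p,\delta_i)$ at distance at least $m+j-2L=2j$ from $p$.

So all of $a_1',\dots,a_k'$ fix $v$ and $\delta_i(j)$, while $a_i'$ lies in the normal subgroup $K(\delta_i(j),2j)$ of $G_{\delta_i(j)}$. The commutator $g$ lies in this normal subgroup too, and therefore fixes $\delta_i(3j)$.
\end{proof}

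\subsection{The derived series of a horoball stabiliser}

Let $P_m$ be the finite permutation group induced by $N_0$ on the set of vertices $p\in B(x_0,m)$ with $x_0\in[p,\xi)$. Taking $x_0$ as base vertex, we have $\log|P_m|\leq f_G(m)$. We denote the terms of the derived series by upper indices in brackets.

\begin{lem}\label{lem:derived}
Suppose that $G_\xi$ has no non-trivial abelian normal subgroup. Then there is $C$ such that $P_{Ck+2}^{(k)}\neq1$ for all $k\geq0$.
\end{lem}

\begin{proof}
Define the level of a non-trivial $g\in N_\xi$ by $\ell(g)=\max\{i\mid g\in N_i\}$. Let $\beta\colon G_\xi\to\ZZ$ be the Busemann homomorphism, normalised by $\beta(\alpha)=2$. Then $\ell(hgh\inv)=\ell(g)+\beta(h)$ for $h\in G_\xi$.

By homogeneity, a non-trivial element $g\in N_\xi$ is conjugate, under an elliptic element of $G_\xi$, to an element which moves $x_{\ell(g)+1}$. It is therefore conjugate in $G_\xi$ to an element of the compact set
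\[
\mathcal X=\{g\in N_0\mid gx_2\neq x_2\}.
\]

Let $g\in\mathcal X$. Its normal closure in $G_\xi$ is not abelian, so there is $h\in G_\xi$ such that $[g,hgh\inv]$ moves some vertex. The same $h$ and the same vertex work for all elements of $\mathcal X$ near $g$. By compactness and conjugation, there is thus an integer $C_1\geq1$ with the following property: for every non-trivial $g\in N_\xi$ there is $h\in G_\xi$ such that
\[
|\beta(h)|\leq C_1,\qquad [g,hgh\inv]\neq1,\qquad \ell\big([g,hgh\inv]\big)\leq\ell(g)+C_1.
\]

If $g\in N_0^{(k)}$, this commutator lies in $N_{-2C_1}^{(k+1)}$. Conjugating it by $\alpha^{C_1}$ gives a non-trivial element of $N_0^{(k+1)}$ of level at most $\ell(g)+3C_1$. By Lemma~\ref{lem:N} the set $\mathcal X$ is non-empty. Induction now provides a non-trivial element of $N_0^{(k)}$ of level at most $3C_1k+1$. After conjugation by an elliptic element of $G_\xi$, it moves $x_{3C_1k+2}$. So $C=3C_1$ has the required property.
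\end{proof}

\begin{prop}\label{prop:exp}
If $G_\xi$ has no non-trivial abelian normal subgroup, then $f_G(n)\geq c\lambda^n$ for some $c>0$, some $\lambda>1$ and all $n\geq1$.
\end{prop}

\begin{proof}
We take $v=x_0$. The function $f_G$ is non-decreasing, and positive for $n\geq1$.

Suppose first that all the groups $P_m$ are nilpotent. By P.~Hall's classical inclusion, the $k$-th derived subgroup of any group lies in the term of index $2^k$ of its lower central series. By Lemma~\ref{lem:derived}, the group $P_{Ck+2}$ therefore has class at least $2^k$, and so has order at least $2^{2^k}$. Hence $f_G(Ck+2)\geq2^k\log2$.

Suppose now that some $P_R$ is not nilpotent. For every $k$ there are then $a_1,\dots,a_k\in N_0$ whose commutator is non-trivial in $P_R$. After conjugation we may assume that it moves $x_R$.

Let $L\geq1$, and choose ends $\delta_1,\dots,\delta_r$, one in the shadow of each vertex at distance $L$ from $v$. Thus $r\geq2^L$. Let $m$ be the smallest even integer with $m\geq3L+R+R'$. Then $3m-6L\geq m+R$.

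Fix $i$ and pick $j\neq i$. By homogeneity we can map the line $(\xi,\eta)$ to $(\delta_j,\delta_i)$, sending $x_0$ to $p=\delta_i(m)$ and $x_R$ to $\delta_i(m+R)$. Transport $a_1,\dots,a_{r-1}$ by this map, and apply Lemma~\ref{lem:transplant} to the $r-1$ ends other than $\delta_i$. We obtain $g_i\in G_v$ which moves $\delta_i(m+R)$ and fixes $\delta_l(m+R)$ for all $l\neq i$.

Stabilising these $r$ vertices one after the other therefore gives a strictly decreasing chain of subgroups of $G_v$, all containing $K(v,m+R)$. Hence
\[
f_G(3L+2R+R'+1)\geq r\log 2\geq2^L\log2.
\]
In both cases the growth is exponential.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Proposition~\ref{prop:abelian} gives (a)$\Rightarrow$(b). The contraction groups of hyperbolic elements are the conjugates of $U_\xi$, so Proposition~\ref{prop:closed} gives (b)$\Rightarrow$(c). The implication (c)$\Rightarrow$(d) is \cite[Theorem~C]{CDM}, and (d)$\Rightarrow$(b) is trivial. Finally, (b)$\Rightarrow$(e) is Proposition~\ref{prop:linear}, and (e)$\Rightarrow$(a) follows from Proposition~\ref{prop:exp}.
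\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If the conditions of Theorem~\ref{thm:normal} hold, then (i) follows from that theorem and Proposition~\ref{prop:linear}. If they fail, then (ii) follows from Proposition~\ref{prop:exp}, since the last non-trivial derived subgroup of a non-trivial soluble normal subgroup is abelian and normal. The two cases clearly exclude each other.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lc}]
We may assume that $U_\alpha\neq1$, so that $G$ is non-discrete. By \cite[Theorem~8.1]{CCMT}, in the form stated in \cite[\S1.3]{CDM}, either $G$ is a Lie group, or it acts continuously, properly and faithfully on a locally finite tree, doubly transitively on the boundary. Contraction groups of Lie groups are closed \cite{HS}.

In the second case, pass to the minimal invariant subtree. The action remains faithful, so this subtree is not a line. Erasing the vertices of valency $2$ makes $G$ boundary-transitive in our sense. Since $U_\alpha\neq1$, the element $\alpha$ is hyperbolic and $P_\alpha$ is an end stabiliser. Theorem~\ref{thm:normal} applies.
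\end{proof}

\section{Orbits on tuples of ends}

\subsection{Groups with finitely many orbits on triples}

The triples of distinct ends with a given median $v$ form a compact open set, in which the orbits of $G_v$ are closed. Hence $G$ has finitely many orbits on triples of distinct ends if and only if all these orbits are open.

\begin{lem}\label{lem:trans}
If $G$ has finitely many orbits on triples of distinct ends, then every non-trivial normal subgroup $Z$ of $G_\xi$ is transitive on $\bd T\setminus\{\xi\}$.
\end{lem}

\begin{proof}
The orbit $Z\eta$ contains an end $\zeta\neq\eta$, and it is invariant under $G_{\xi,\eta}$. The set $G_{\xi,\eta}\zeta$ is open, since the orbit of the triple $(\xi,\eta,\zeta)$ is open. So $Z\eta$ has an interior point, and is therefore open. An $\alpha$-invariant neighbourhood of $\eta$ contains $\bd T\setminus\{\xi\}$.
\end{proof}

\begin{prop}\label{prop:open}
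Suppose that $G$ has finitely many orbits on triples of distinct ends and is not boundary-Moufang. Then for every $k\geq1$, all its orbits on $(k+1)$-tuples of distinct ends are open.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:normal}, the non-trivial normal subgroup $N_\xi$ of $G_\xi$ is not nilpotent. By Lemma~\ref{lem:trans}, the $k$-th term of its lower central series is transitive on $\bd T\setminus\{\xi\}$. This term consists of elliptic elements, and is generated by the commutators $[a_1,\dots,a_k]$ with $a_i\in N_\xi$. By homogeneity there is thus a constant $c$ with the following property.
\begin{itemize}
\item[$(*)$] Let $x$ be a vertex, $\delta$ an end, and $p$ the vertex at distance $c$ from $x$ on $[x,\delta)$. Let $x',x''$ be neighbours of $x$ not on that ray. Then $x'$ is mapped to $x''$ by a product of elements $[a_1,\dots,a_k]^{\pm1}$ with all entries in $N(\delta,p)$.
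\end{itemize}
Indeed, only finitely many configurations $(x,\delta,x',x'')$ need to be considered, and each requires finitely many elements of $N_\delta$.

Put $R=c+1$ and let $R'$ be as in Lemma~\ref{lem:transplant}. Fix a vertex $v$ and an integer $L$. Say that a tuple $(\delta_0,\dots,\delta_k)$ is \emph{separated} if the vertices $\delta_i(L)$ are pairwise distinct. Every tuple of distinct ends is separated for some $L$. Choose $M$ so that
\[
n-c\geq3L+R'\qquad\text{and}\qquad 3(n-c)-6L\geq n+1\qquad\text{for all } n\geq M.
\]

Let $(\delta_i)$ and $(\delta_i')$ be separated tuples with $\delta_i(n)=\delta'_i(n)$ for all $i$, where $n\geq M$. Fix an index $i$. Apply $(*)$ to $x=\delta_i(n)$, $x'=\delta_i(n+1)$, $x''=\delta_i'(n+1)$ and one of the ends $\delta_j$ with $j\neq i$; here $p=\delta_i(n-c)$. Then apply Lemma~\ref{lem:transplant} to each commutator in the resulting product, using the $k$ ends $\delta_j$ with $j\neq i$. All the commutators preserve $B(p,R)$, and this ball contains $x'$. We thus obtain an element of $G_v$ which maps $\delta_i(n+1)$ to $\delta_i'(n+1)$ and fixes $\delta_j(n+1)$ for all $j\neq i$.

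Doing this for $i=0,\dots,k$ in turn, we move the first tuple by an element of $G_v$ so that it agrees with the second up to depth $n+1$. By induction on $n$ and compactness of $G_v$, any two separated tuples which agree up to depth $M$ lie in the same $G_v$-orbit. So the orbit of each separated tuple is open.
\end{proof}

\subsection{Comparison with the Moufang case}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
We first observe that a boundary-Moufang group has a non-open orbit on $5$-tuples. Choose $u,u'$ in the root group at $\xi$ such that $1,u,u',uu'$ are distinct. An element fixing $\xi,\eta,u\eta,u'\eta$ commutes with $u$ and $u'$, and so fixes $uu'\eta$. Hence the orbit of $(\xi,\eta,u\eta,u'\eta,uu'\eta)$ is not open.

Now let $G$ have finitely many orbits on triples. If $G$ is not boundary-Moufang, then (ii) holds by Proposition~\ref{prop:open}.

If $G$ is boundary-Moufang, then $U_\xi$ is closed by Theorem~\ref{thm:normal}, and so it is semiregular by Theorem~\ref{thm:BW}(iii). By Theorem~\ref{thm:normal} and Proposition~\ref{prop:abelian}, it contains a non-trivial abelian normal subgroup of $G_\xi$. This subgroup is transitive on $\bd T\setminus\{\xi\}$ by Lemma~\ref{lem:trans}, so it equals $U_\xi$. Thus $U_\xi$ is abelian. According to \cite[Corollary~1.2]{CG} and the list following \cite[Theorem~1.1]{CG}, a boundary-transitive group has an abelian contraction group of a hyperbolic element if and only if its monolith is one of the groups in (i). Hence (i) holds.

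Conversely, if (i) holds then $U_\xi$ is abelian by the same result. So $G$ is boundary-Moufang by Theorem~\ref{thm:normal}, and (ii) fails by the first paragraph.

Finally, suppose that a boundary-transitive group has only open orbits on $5$-tuples. Then its orbits on triples are open too, and it is not boundary-Moufang. Proposition~\ref{prop:open} gives the last assertion.
\end{proof}

\end{document}
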